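# The degrees of torsion in the cohomology of a Harris–Taylor local system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the integral cohomology of the Harris–Taylor local systems on the Newton strata of a simple unitary Shimura variety. In regular weight, and under a divisibility condition, we determine exactly which degrees contain torsion at every small enough level. No hypothesis of non-supercuspidality is needed. For arbitrary weights we obtain torsion in an explicit interval of degrees. We also show by an example that the divisibility condition cannot be dropped.

## Introduction

Harris and Taylor [HT] compute the cohomology of certain compact unitary Shimura varieties $X$ of dimension $d-1$ from their special fibre at a split place $v\nmid l$. Along the Newton stratum $X^{=h}$, the vanishing cycles are described by local systems attached to pairs $(\pi_v,t)$, where $\pi_v$ is a cuspidal representation of $GL_g(F_v)$ and $h=tg$. We consider the compactly supported cohomology of these local systems at finite level, twisted by a weight $\xi$ and numbered so that the middle degree is $0$. Boyer computed it over $\overline{\mathbb Q}_l$ in [B10].

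The reduction of $\pi_v$ modulo $l$ is built from a supercuspidal representation of $GL_{\bar g}(F_v)$, for a divisor $\bar g$ of $g$. Proposition 4.5.1 of [B15] asserts that there is torsion when $\bar g<g$ and $h+\bar g\le d$, and finds it in the highest non-zero degree. Its proof starts from a $\xi$-cohomological automorphic representation with a Speh factor of length $\lfloor d/\bar g\rfloor$ at $v$. This requires $\lfloor d/\bar g\rfloor$ to divide $d$, and it excludes regular weights. The later note [B16] takes the existence of such a representation as a hypothesis. For $X$ itself, Boyer produces torsion in regular weight by shrinking the level at $l$ [B18]; see also [B19]. In [B22] he compares the torsion of two congruent local systems.

Our first result locates all the torsion. Here is a simplified form of Corollary 4.3.2.

**Theorem A.** *Suppose that $\lfloor d/\bar g\rfloor$ divides $d$, for instance that $\bar g$ divides $d$. At every small enough level and for every stable lattice, the following hold.*

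*(i) If $\xi$ is regular, there is torsion in degree $i$ if and only if $1\le i\le (d-h)/\bar g$.*

*(ii) For any $\xi$, there is torsion in every degree $i$ with $(d-h)/g<i\le(d-h)/\bar g$.*

Part (i) applies also when the reduction of $\pi_v$ is supercuspidal, and in particular to characters. Regularity can be weakened considerably: for $d$ prime it suffices that $\dim\xi>1$. Part (ii) turns the single degree of [B15] into an interval, in every weight. Theorem 4.3.1 gives a version for arbitrary $d$.

One would like to remove the divisibility condition. This is impossible, by Theorem 5.1.1.

**Theorem B.** *There is an example with $d=7$, $\bar g=2$ and $g=h=4$ in which the cohomology is torsion-free and concentrated in degree $0$, for every level, weight and lattice.*

Thus Proposition 4.5.1 of [B15] does not hold in the generality in which it is stated.

For Theorem A we use a complex over an Iwasawa algebra which computes the cohomology in all weights. If torsion were missing in one degree, a truncated Lefschetz number would be continuous in the weight. It would then vanish in weight zero, which a Speh representation forbids. The use of the level at $l$ follows [B18], and continuity of traces in the weight is familiar from [U]. Theorem B uses the reduction of $X$ at a place where its division algebra ramifies, an idea going back to [RZ]. We study this reduction with Hecke operators on $\mathrm{Bun}_G$, as in [K] and [DHKZ]. We also use Taylor–Wiles primes; annihilation of torsion away from the middle degree appears in a related form in [AHTW].

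Two cases remain open. For non-regular weights, in degrees at or below the last non-zero rational cohomology group, we obtain only an inequality. Without the divisibility condition, we do not know the highest degree of torsion in general.

## 1. Reminders on representations

Let $l\ne p$ be primes. We write $\mathbb O$ for the ring of integers of a finite extension of $\mathbb Q_l$, enlarged whenever necessary, $\lambda$ for a uniformizer and $k$ for the residue field. Irreducible means absolutely irreducible. The notation $\times$, $\mathrm{St}_t$, $\mathrm{Speh}_t$ is that of [B15, §1].

### 1.1. Cuspidal representations and their reduction

Let $F_v$ be a $p$-adic field. Let $D$ be the central division algebra over $F_v$ of invariant $1/h$, and $\mathcal D$ the unit group of its maximal order. For an integral cuspidal representation $\pi_v$ of $GL_g(F_v)$ with $h=tg$, let $\pi_v[t]_D$ be the contragredient of the Jacquet–Langlands transfer of $\mathrm{St}_t(\pi_v)$.

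The supercuspidal support of the reduction of $\pi_v$ consists of unramified twists of one supercuspidal representation $\varrho$ of $GL_{\bar g}(F_v)$. We say that $\pi_v$ is *of type* $\varrho$. Fix $\varrho$ and a cuspidal lift $\pi$ of it. By [D, §2.3], the reduction of $\pi[h/\bar g]_D$ is irreducible. Moreover, every constituent of the reduction of $\pi_v[t]_D$ is an unramified twist of it.

### 1.2. Blocks of $\mathcal D$

**1.2.1. Lemma.** *Let $\tau_0$ be an irreducible constituent of $\pi[h/\bar g]_D|_{\mathcal D}$. There are a cyclic $l$-group $\Delta$ and an equivalence $\Phi$ from $\mathbb O[\Delta]$-modules to the block of $\mathcal D$ containing $\tau_0$, such that $\Phi(\mathbb O)$ is a lattice in $\tau_0$.*

*Let $L$ be a $\mathcal D$-stable lattice in $\pi_v[t]_D$, with $\pi_v$ of type $\varrho$, and let $\Phi(L_0)$ be its component in this block. Then $L_0\neq0$, and $L_0$ is not free over $\mathbb O[\Delta]$ unless $\Delta=1$.*

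*Proof.* Write $\mathcal D=\mathcal D'\rtimes\Delta_0$, with $\Delta_0$ a cyclic $l$-group and $\mathcal D'$ of pro-order prime to $l$. Let $\eta$ be a constituent of $\tau_0|_{\mathcal D'}$ and $\Delta\subset\Delta_0$ its stabilizer. Since $\Delta$ is cyclic, $\eta$ extends to $\mathcal D'\Delta$. Clifford theory gives the equivalence $\Phi(N)=\mathrm{Ind}_{\mathcal D'\Delta}^{\mathcal D}(\eta\otimes N)$, and we choose the extension so that $\Phi(\mathbb O)$ spans $\tau_0$.

By §1.1 we have $L_0\ne0$. If $L_0$ is free, then $\pi_v[t]_D$ contains $\Phi(\theta)$ for every character $\theta$ of $\Delta$. In particular it contains $\tau_0$, so it is an unramified twist of $\pi[h/\bar g]_D$. Its reduction is then irreducible, hence multiplicity-free on $\mathcal D$. All the $\Phi(\theta)$ have the same reduction, so $\Delta=1$. ∎

### 1.3. Cohomological automorphic representations

We take the setting of [HT] and [B15, §1.3]. Thus $F=EF^+$ is a CM field, with $E$ imaginary quadratic. The algebra $B$ is a central division algebra of dimension $d^2\geq4$ over $F$, split or division at each place. The associated unitary similitude group $G/\mathbb Q$ has signature $(1,d-1)$ at one real place and $(0,d)$ at the others. The prime $p$ splits in $E$, and $v\mid p$ is a place where $B$ splits.

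Over $\overline{\mathbb Q}_l$ we have $G\simeq\mathbb G_m\times\prod_\sigma GL_d$. A *weight* $\xi$ is an irreducible algebraic representation. Its highest weight includes a monotone $d$-tuple of integers for each $\sigma$.

**1.3.1. Definition.** Let $s(\xi)$ be the greatest common divisor of the multiplicities with which the entries occur in these $d$-tuples.

We have $s(\xi)=1$ as soon as one tuple has a simple entry, and in particular when $\xi$ is regular. For $d$ prime, $s(\xi)=1$ if and only if $\dim\xi>1$.

Let $\Pi$ be a $\xi$-cohomological automorphic representation of $G$. Base change and the Jacquet–Langlands correspondence attach to it a representation $\mathrm{Speh}_a(\mu)$ of $GL_d(\mathbb A_F)$, with $\mu$ cuspidal, and $\Pi_v=\mathrm{Speh}_a(\mu_v)$ [B15, §3.2]. We call $a$ the *depth* of $\Pi$.

At each infinite place, the infinitesimal character of $\mathrm{Speh}_a(\mu)$ is a disjoint union of strings of $a$ consecutive numbers. The maximal strings in the infinitesimal character of $\xi$ have the multiplicities of 1.3.1 as their lengths. Hence **the depth divides $s(\xi)$**.

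**1.3.2. Proposition.** *Let $s\mid d$ with $s\bar g\le d$. There is an automorphic representation $\Pi$ of depth $s$, unramified on the similitude factor at $p$, which occurs in the cohomology of the Shimura variety of $G$ with trivial coefficients and satisfies*
$$\Pi_v=\mathrm{Speh}_s(\pi_1\times\pi_2).$$
*Here $\pi_1$ is an unramified twist of $\pi$, and $\pi_2$ is cuspidal and not inertially equivalent to $\pi$. The factor $\pi_2$ is absent if $s\bar g=d$.*

*Proof.* Put $n=d/s$. On a totally definite unitary group in $n$ variables, there are forms of any given weight with any given types at finitely many split places. It suffices to make the level small at another place. Base change [CHT, §3.3] then gives a conjugate self-dual cuspidal representation $\mu$ of $GL_n(\mathbb A_F)$ which has $\mu_v=\pi_1\times\pi_2$ and is supercuspidal wherever $B$ ramifies. We arrange that its infinitesimal character at each infinite place is $\{s(n+1-2j)/2\}_{1\le j\le n}$. When $n$ and $s$ are both even, this involves a twist by a conjugate self-dual Hecke character, which we allow for in the choice of types.

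The discrete representation $\mathrm{Speh}_s(\mu)$ is conjugate self-dual and cohomological for the trivial weight. Where $B$ ramifies, it is a Speh representation on a supercuspidal one. It therefore comes from $B^\times$ by [Ba]. Its central character is conjugate self-dual and trivial at infinity, so its restriction to $\mathbb A_E^\times$ is $\psi^c/\psi$ for some $\psi$ of finite order.

These are the hypotheses of [HT, Theorem VI.2.9]. That theorem provides an automorphic representation of $G$ with this base change and a non-zero contribution to the cohomology. Finally, twist by a Dirichlet character of the similitude factor. ∎

## 2. Reminders on Harris–Taylor local systems

### 2.1. Newton strata

Levels $I=\prod_w I_w$ are neat, and at $p$ they are the principal congruence subgroups of [B15, §2.1], containing the similitude factor $\mathbb Z_p^\times$. Let $X_I$ be the Shimura variety. The reduced Newton stratum $X_I^{=h}$ of its geometric special fibre at $v$ is smooth and affine of dimension $d-h$. Write $j^{=h}$ for its immersion. It is a disjoint union of translates of a *pure stratum* $X_{I,1}^{=h}$, whose tower is stabilized by the parabolic subgroup with Levi $GL_h\times GL_{d-h}$. The subgroup $GL_h^0\subset GL_h(F_v)$ of matrices with unit determinant acts trivially on the pure stratum.

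Let $L$ be a smooth $\mathcal D$-module and $M$ a continuous $I_l$-module, both finite over $\mathbb O$. They define local systems $\mathcal F_L$ and $\mathcal L_M$. We put
$$H^i_I(L,M)=H^i_c\bigl(X_I^{=h},\ \mathcal F_L\otimes\mathcal L_M[d-h]\bigr),$$
and omit $M$ when it is trivial. The unramified Hecke algebra $\mathbb T$ away from $lp$ acts on these groups.

For a finite Galois étale cover $Y'\to Y$ with group $\Gamma$, and a local system $\mathcal G$ on $Y$, the complex $R\Gamma_c(Y',\mathcal G)$ is perfect over $\Gamma$. For a $\Gamma$-module $N$ we have, by [De, Rapport, §4],
$$R\Gamma_c(Y,\mathcal G\otimes N)=R\Gamma_c(Y',\mathcal G)\otimes^{\mathbb L}_{\Gamma}N.\tag{2.1.1}$$
Up to universal homeomorphism, changes of level on $X^{=h}$ are unions of such covers. So if $H^i_I(L)$ vanishes above some degree for all small $I$, then $H^i_I(L,M)$ does so for all $I$ and $M$.

### 2.2. Intermediate extensions and vanishing cycles

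We need two results of Boyer. In this subsection, local systems on strata are shifted so as to be perverse. Put $s_0=\lfloor d/\bar g\rfloor$, and let $\mathcal F_t$ be the local system attached to a lattice in $\pi[t]_D$.

**2.2.1. Theorem** ([B23, §2]; see also [B19, §3.1]). *The two integral intermediate extensions of $\mathcal F_t$ coincide. Call this extension $P_t$. There is a Hecke-equivariant exact sequence of torsion-free perverse sheaves*
$$0\to j_!^{=s_0\bar g}\mathcal N_{s_0-t}\to\cdots\to j_!^{=(t+1)\bar g}\mathcal N_1\to j_!^{=t\bar g}\mathcal F_t\to P_t\to0.$$
*On the closure of a pure stratum, $\mathcal N_\delta$ is parabolically induced from the local system attached to a lattice in $\mathrm{Speh}_\delta(\pi)\otimes\pi[t+\delta]_D$, up to unramified twist.*

We denote reduction modulo $\lambda$ by a bar. The sequence stays exact after reduction. The dual of $\bar P_t$ is the same sheaf for $\pi^\vee$, and $\bar P_t$ is the intermediate extension of $\bar{\mathcal F}_t$.

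Let $\Psi=R\Psi\mathbb O[d-1]$. The perverse cohomology sheaves $\Psi_h^j$ of $\Psi|_{X^{=h}}$ vanish for $j>0$. They are the local systems attached to the cohomology of the Lubin–Tate tower of height $h$ in degree $h-1+j$.

**2.2.2. Theorem** ([B09, Theorem 2.3.5], [B23, Theorem 1.1.4]). *This cohomology is torsion-free. Its rational constituents, under $GL_h^0\times\mathcal D$ and the inertia group, are constituents of the products*
$$LT(\pi',t',j)\otimes\pi'[t']_D\otimes\mathrm{rec}(\pi'),$$
*where $\pi'$ is cuspidal on $GL_{h/t'}$ and $t'>-j$. The first factor is an irreducible subquotient of a product of $t'$ twists of $\pi'$. It is a generalized Steinberg representation of hook shape, equal to $\mathrm{Speh}_{t'}(\pi')$ when $j=1-t'$. If $\pi'$ has no unramified self-twist, the product occurs exactly once.*

Here $\mathrm{rec}$ is the local Langlands correspondence, suitably normalized.

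## 3. Complements on the cohomology

### 3.1. Rational cohomology

The following is part of the computation of [B10], in the form given in [B15, §3.3].

**3.1.1. Proposition.** *Let $L$ and $M$ be lattices in $\pi_v[t]_D$ and $\xi$. The eigensystems of $\mathbb T$ on $H^i_I(L,M)[1/l]$ come from $\xi$-cohomological automorphic representations. One of depth $a$ contributes only if*
$$0\le i\le\min\bigl(a-1,\ (d-h)/g\bigr).$$
*For $\pi_v=\pi$ and $t\le s$, a representation as in 1.3.2 contributes only in degree $s-t$, and it does contribute at small levels.*

In particular, $H^i_I(L,M)$ is finite if $i\ge s(\xi)$ or $i>(d-h)/g$.

### 3.2. The possible degrees

**3.2.1. Proposition.** *Let $L$ be a lattice in $\pi_v[t]_D$, with $\pi_v$ of type $\varrho$, and let $M$ be a lattice. Then $H^i_I(L,M)=0$ unless $0\le i\le(d-h)/\bar g$, and $H^0_I(L,M)$ is torsion-free.*

*Proof.* The argument is Boyer's. Artin's theorem, applied modulo $\lambda$, gives the lower bound and the last assertion.

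For the upper bound, use Nakayama's lemma, §1.1 and (2.1.1). They reduce us to showing that $H^i(j_!\bar{\mathcal F}_t)=0$ for $i>s_0-t$ at small levels, where now $h=t\bar g$. Artin's theorem and 2.2.1 give $H^i(\bar P_t)=0$ for $i<t-s_0$. By duality the same holds for $i>s_0-t$.

By descending induction on $t$, we have $H^i(j_!\bar{\mathcal N}_\delta)=0$ for $i>s_0-t-\delta$. So the kernel of $j_!\bar{\mathcal F}_t\to\bar P_t$ has no cohomology in degrees $\ge s_0-t$. Hence
$$H^i(j_!\bar{\mathcal F}_t)\simeq H^i(\bar P_t)\qquad(i\ge s_0-t),\tag{3.2.2}$$
which completes the induction. ∎

### 3.3. One complex for all weights

In this subsection and in §4, we assume that $I_l$ lies in the first congruence subgroup of $\mathbb O^\times\times\prod_\sigma GL_d(\mathbb O)$. We consider lattices $M$ in weights $\xi$ such that $I_l$ acts trivially on $M/\lambda M$. This holds for all algebraic lattices at once, and for any given lattice once $I_l$ is small.

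Fix $\tau_0$, $\Delta$ and $\Phi$ as in 1.2.1. The ring $\Lambda=\mathbb O[[\Delta\times I_l]]$ is local.

**3.3.1. Lemma.** *There is a bounded complex $(C,\partial)$ of finite free $\Lambda$-modules, with differentials in the maximal ideal, such that*
$$H^i\bigl(C\otimes_\Lambda(N\otimes M)\bigr)=H^i_I(\Phi(N),M).$$
*Each element of $\mathbb T$ is induced by an endomorphism of $C$.*

*Proof.* Apply (2.1.1) over the finite quotients of $\Lambda$. Over a local ring, a perfect complex has a minimal representative, unique up to isomorphism. These representatives can therefore be chosen compatibly, and we pass to the limit. The chain maps representing a given Hecke operator form an inverse system of non-empty finite sets, so they also have a limit. ∎

Put $r_j=\operatorname{rank}C^j$ and
$$\rho_i=r_i-r_{i+1}+r_{i+2}-\cdots.$$
Let $\theta$ be a character of $\Delta$, and let $M$ be a lattice in a weight with $s(\xi)=1$. The irreducible representation $\Phi(\theta)[1/l]$ occurs in some representation of $D^\times$. By 3.1.1, the complex $C\otimes(\theta\otimes M)$ is rationally exact in positive degrees. Therefore
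$$\operatorname{rank}\bigl(\partial^{i-1}\otimes(\theta\otimes M)\bigr)=\rho_i\dim\xi\qquad(i\ge1).\tag{3.3.2}$$
In particular $\rho_i\ge0$.

## 4. Torsion in the cohomology of Harris–Taylor local systems

Let $s$ be the largest divisor of $d$ with $s\bar g\le d$. Put $i_0=s-h/\bar g$, and assume $i_0\geq1$.

Choose $\Pi$ as in 1.3.2. By 3.1.1, we can choose a level $I_0$ as in §3.3, and then $\tau_0$, so that the eigensystem of $\Pi$ occurs in $H^{i_0}_{I_0}(\Phi(\mathbb O))[1/l]$. It then occurs at every level $I\subset I_0$. By strong multiplicity one for the base change, every representation with this eigensystem has the same component at $v$. So the eigensystem occurs in no other degree.

### 4.1. Lefschetz numbers and the weight

Let $V=\mathbb O^d$ be the standard representation of one factor $GL_d$, and put $W_n=\mathrm{Sym}^{l^n}V$. The weights $V$ and $W_n$ all have $s(\xi)=1$.

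**4.1.1. Lemma.** *As $n\to\infty$, the character of $W_n$ and the matrix coefficient $\gamma\mapsto\gamma_{11}^{l^n}$ of $W_n$ both tend to $1$, uniformly on $I_l$.*

*Proof.* The second assertion follows from $\gamma_{11}\equiv1\bmod\lambda$. For the first, write $h_j(A)=\operatorname{tr}\mathrm{Sym}^jA$. Expanding $\det(1-z\gamma)^{-1}$ gives
$$h_m(\gamma)=\sum_{j\ge0}\binom{m+d-1}{j+d-1}h_j(\gamma-1).$$
Here $h_j(\gamma-1)\in\lambda^j\mathbb O$, and each binomial coefficient is an $l$-adically continuous function of $m$. As $m\to0$ in $\mathbb Z_l$, the sum therefore tends uniformly to $1$. ∎

**4.1.2. Proposition.** *If $I\subset I_0$ and $1\le i\le i_0$, then $\rho_i>0$.*

*Proof.* Replace $C$ by its $\Delta$-coinvariants. This is a complex over $\mathbb O[[I_l]]$, and we view the elements of this ring as measures on $I_l$.

Suppose that $\rho_i=0$. By (3.3.2), the map $\partial^{i-1}\otimes W_n$ is zero for all $n$. Each entry of $\partial^{i-1}$ thus integrates $\gamma_{11}^{l^n}$ to zero. By 4.1.1 it has total mass zero. So $\partial^{i-1}\otimes W=0$ also holds for the trivial representation $W=\mathbb O$.

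Let $T\in\mathbb T$, represented by matrices $T^j$ on the modules $C^j$. Let $\mu_T$ be the sum over $j\geq i$ of $(-1)^j$ times the sum of the diagonal entries of $T^j$. If $\partial^{i-1}\otimes W=0$, the truncated complex $C^{\ge i}\otimes W$ computes the cohomology in degrees $\ge i$. Hence
$$\int_{I_l}\operatorname{tr}_W\,d\mu_T=\sum_{j\ge i}(-1)^j\operatorname{tr}\bigl(T\mid H^j_I(\Phi(\mathbb O),W)[1/l]\bigr).$$
For $W=W_n$ the right side is zero, by 3.1.1. Letting $n\to\infty$ and using 4.1.1, we find that it is zero for $W=\mathbb O$.

This holds for every $T$. By linear independence of characters, every eigensystem has alternating multiplicity zero in degrees $\ge i$. But the eigensystem of $\Pi$ occurs in degree $i_0\geq i$ and in no other degree. This is a contradiction. ∎

### 4.2. Arbitrary lattices

Let $L$ be a $\mathcal D$-stable lattice in $\pi_v[t]_D$, with $\pi_v$ of type $\varrho$, and let $M$ be a lattice in $\xi$. Write $\mathrm{rk}^i(L,M)$ for the rank of $H^i_I(L,M)$, and $\mathrm{tor}^i(L,M)$ for the minimal number of generators of its torsion submodule. Put
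$$\rho_i(L)=\sum_{j\ge i}(-1)^{j-i}\dim_kH^j_I(L/\lambda L).$$
Since $I_l$ acts trivially on $M/\lambda M$, the universal coefficient sequence gives
$$\mathrm{rk}^j+\mathrm{tor}^j+\mathrm{tor}^{j+1}=\dim\xi\cdot\dim_kH^j_I(L/\lambda L).$$
Taking the alternating sum, we obtain
$$\mathrm{tor}^i(L,M)+\sum_{j\ge i}(-1)^{j-i}\,\mathrm{rk}^j(L,M)=\rho_i(L)\dim\xi.\tag{4.2.1}$$

**4.2.2. Proposition.** *If $I\subset I_0$ and $1\le i\le i_0$, then $\rho_i(L)>0$.*

*Proof.* By (4.2.1) for $M=V$, it suffices to find torsion in the direct summand $H^i_I(\Phi(L_0),V)$ of $H^i_I(L,V)$.

Let $N$ be the cokernel of $\partial^{i-1}\otimes_{I_l}V$, regarded as an $\mathbb O[\Delta]$-module. It needs exactly $r_id$ generators, by minimality. By (3.3.2), it has rank $(r_i-\rho_i)d$ at every character of $\Delta$. So $N$ has constant rank, and by 4.1.2 it is not free. The torsion of $H^i_I(\Phi(L_0),V)$ equals the torsion of $N\otimes_{\mathbb O[\Delta]}L_0$.

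If $\Delta=1$, then $N$ has torsion and we are done. Otherwise $L_0$ is not free, by 1.2.1, and we use a theorem of Huneke and Wiegand [HW, Theorem 3.1]. It concerns two non-zero finite modules over a local hypersurface ring, one of them of constant rank. It states that if their tensor product is maximal Cohen–Macaulay, then one of them is free.

The ring $\mathbb O[\Delta]$ is a one-dimensional local hypersurface, over which maximal Cohen–Macaulay means $\mathbb O$-torsion-free. Hence $N\otimes L_0$ has torsion. ∎

### 4.3. The main theorem

Combining (4.2.1), 4.2.2 and 3.1.1 gives the following.

**4.3.1. Theorem.** *Let $s$ be the largest divisor of $d$ with $s\bar g\le d$. There is a level $I_0$, depending only on $\varrho$ and $h$, with the following property.*

*Let $I\subset I_0$. Let $\pi_v$ be any cuspidal representation of $GL_g(F_v)$ of type $\varrho$, with $tg=h$, and let $L$ be any $\mathcal D$-stable lattice in $\pi_v[t]_D$. Let $M$ be a lattice in any weight $\xi$, as in §3.3. Then, for $1\le i\le s-h/\bar g$,*
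$$\mathrm{tor}^i(L,M)+\sum_{j\ge i}(-1)^{j-i}\,\mathrm{rk}^j(L,M)\ \ge\ \dim\xi .$$
*In particular, if also $i\ge s(\xi)$ or $i>(d-h)/g$, then $H^i_I(L,M)$ is a finite module which needs at least $\dim\xi$ generators.*

Together with 3.2.1, this yields Theorem A.

**4.3.2. Corollary.** *Suppose moreover that $\lfloor d/\bar g\rfloor$ divides $d$.*

*(i) If $s(\xi)=1$, then $H^i_I(L,M)$ has torsion if and only if $1\le i\le(d-h)/\bar g$.*

*(ii) For every $\xi$, it has torsion whenever $(d-h)/g<i\le(d-h)/\bar g$.*

*Remark.* The interval in (ii) contains an integer when $g>\bar g$ and $h+\bar g\le d$, which is the situation of [B15]. Poincaré duality gives corresponding statements for cohomology without supports, in degree $1-i$.

*Remark.* Some condition on $\xi$ is needed in (i). If $\pi_v$ and $\xi$ are trivial, the group in degree $d-h$ is free. When $d$ is prime and $\pi_v$, $\xi$ are characters, $d-h$ is the only positive degree with rational cohomology. Theorem 4.3.1 then gives torsion in all degrees $1\le i<d-h$ with $d-h-i$ odd.

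## 5. A local system without torsion

### 5.1. Statement

Take $d=7$, $F=E$ and $l\ge53$. Choose two primes which split in $E$:

- a prime $q>7$ whose order modulo $l$ exceeds $49$;
- an odd prime $p\equiv-1\bmod l$.

Let $B$ be ramified exactly above $q$, with invariants $\pm1/7$. Since $d$ is odd, a corresponding group $G$ exists [HT, §I.7].

Let $\pi$ be an integral cuspidal representation of $GL_2(\mathbb Q_p)$ whose parameter, reduced modulo $l$, is irreducible on inertia. A simple supercuspidal representation will do. Its reduction $\varrho$ is supercuspidal and has no unramified self-twist. Since $p\equiv-1$, there are cuspidal representations of $GL_4(\mathbb Q_p)$ of type $\varrho$ [B15, §1.1]. For these we have $\bar g=2<g=h=4$ and $h+\bar g\le d$.

**5.1.1. Theorem.** *Let $\pi_v$ be of type $\varrho$, with $tg=4$. For every level and all lattices $L$ in $\pi_v[t]_D$ and $M$ in a weight, $H^i_I(L,M)$ is zero for $i\ne0$ and free for $i=0$.*

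We show that a class in degree $1$ would give a Galois representation of even dimension in $H^4(X,k)$. We then show, using the prime $q$, that this dimension can only be $1$ or $7$.

### 5.2. From the stratum to the Shimura variety

For $t\le3$, the representations $\mathrm{Speh}_t(\varrho)$ are irreducible on $GL_{2t}^0$, and the reductions of the $\pi[t]_D$ are irreducible on $\mathcal D$. So the lattices in 2.2.1 and 2.2.2 which we use below are tensor products. Since $p\not\equiv1\bmod l$, the lifts of $\varrho$ are unramified twists of $\pi$. We suppress unramified twists from the notation.

Let $\mathcal B$ be the union of the blocks of $GL_7(\mathbb Q_p)$ over $\overline{\mathbb F}_l$ whose supercuspidal support consists of three unramified twists of $\varrho$ and one character; see [V]. For pro-$p$ level at $v$, let $H^n_{\mathcal B}$ be the corresponding summand of $H^n(X_{I,\bar F},\overline{\mathbb F}_l)$.

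**5.2.1. Lemma.** *We have $H^n_{\mathcal B}=0$ for $n<4$. Every Galois subquotient of $H^4_{\mathcal B}$ has even dimension.*

*Proof.* The stratification gives a spectral sequence with terms $H^a_c(X^{=h},\bar\Psi_h^j)$ in degree $6+a+j$. They are parabolically induced, and they vanish for $a<0$. By 2.2.2, the only term in $\mathcal B$ with $j\le-2$ has $h=6$ and $j=-2$. Inertia at $v$ acts on it through copies of the irreducible two-dimensional representation $\mathrm{rec}(\varrho)$. ∎

**5.2.2. Proposition.** *If $H^{-1}(\bar P_2)\ne0$ at some level which is pro-$p$ at $v$, then $H^4_{\mathcal B}\neq0$ at some level.*

*Proof.* We pass to the limit over the levels at $v$. Let $\Psi_\varrho$ be the direct summand of $\bar\Psi$ on which the prime-to-$l$ inertia acts through $\mathrm{rec}(\varrho)$. By 2.2.2 its stalks vanish outside the strata of height $2$, $4$ and $6$. On the stratum of height $2t$, its lowest cohomology sheaf $\mathcal L_t$ is in degree $1-t$. This sheaf is induced from
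$$\mathrm{Speh}_t(\varrho)\otimes\bar{\mathcal F}_t\otimes\mathrm{rec}(\varrho).$$

The connecting morphism between the strata of height $6$ and $4$ gives an equivariant map of perverse sheaves $\alpha:j_!^{=6}\mathcal L_3\to j_!^{=4}\mathcal L_2$. By Artin's theorem, $H^{-2}(\Psi_\varrho)=\ker H^0(\alpha)$. The source of $\alpha$ is supported on the boundary. So $\alpha$ factors through the kernel of $j_!\mathcal L_2\to j_{!*}\mathcal L_2$, which is described by 2.2.1.

Put $A=H^0_c(X_1^{=6},\bar{\mathcal F}_3)\otimes\mathrm{rec}(\varrho)$. The group $GL_1$ acts admissibly on $A$, and $GL_6$ acts through the valuation of the determinant. Indexing parabolic subgroups by their block sizes, we can write $H^0(\alpha)$ as
$$\mathrm{Ind}_{6,1}\bigl(\mathrm{Speh}_3(\varrho)\otimes A\bigr)\xrightarrow{\ \iota\ }\mathrm{Ind}_{4,2,1}\bigl(\mathrm{Speh}_2(\varrho)\otimes\varrho\otimes A\bigr)\xrightarrow{\ \beta\ }H^0_c(X^{=4},\mathcal L_2).$$

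The map $\beta$ is induced from the pure stratum of height $4$. There it is the identity of $\mathrm{Speh}_2(\varrho)$ tensored with a $GL_3$-equivariant map $\beta_0$ defined on $\mathrm{Ind}_{2,1}(\varrho\otimes A)$. By 2.2.1 and the hypothesis, $\ker\beta_0\ne0$. An irreducible subrepresentation of this kernel has the form $\varrho\times\chi$, and its Jacquet module is $\varrho\otimes\chi$. By Frobenius reciprocity, it equals $\mathrm{Ind}_{2,1}(\varrho\otimes A')$ for a stable line $A'\subset A$. Thus $\beta$ kills $\mathrm{Ind}_{4,2,1}(\mathrm{Speh}_2(\varrho)\otimes\varrho\otimes A')$.

The map $\iota$ comes from a $GL_6^0$-equivariant map of local systems on $X_1^{=6}$. The space
$$\mathrm{Hom}_{GL_6^0}\bigl(\mathrm{Speh}_3(\varrho),\ \mathrm{Speh}_2(\varrho)\times\varrho\bigr)$$
has dimension at most one. Indeed, the relevant Jacquet module of $\mathrm{Speh}_3(\varrho)$ is $\mathrm{Speh}_2(\varrho)\otimes\varrho$, which is irreducible on $GL_4^0\times GL_2^0$. So $\iota$ is induced from a tensor product $\iota_0\otimes e$, with $e\in\mathrm{End}(A)$ commuting with $\mathbb Z_p^\times$.

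By admissibility, $e$ either has a kernel or is bijective. In both cases $e^{-1}(A')\ne0$. Hence $\ker H^0(\alpha)$ contains the non-zero representation $\mathrm{Ind}_{6,1}(\mathrm{Speh}_3(\varrho)\otimes e^{-1}(A'))$, which lies in $\mathcal B$. ∎

### 5.3. The Weil group at $q$

We now use vector bundles on the Fargues–Fontaine curve of $\mathbb Q_q$, with the notation of [FS]. Here $k$ may be taken to be $\overline{\mathbb F}_l$.

Let $\mathcal E'$ contain $\mathcal O(1/d)$ with colength one. Then $\mathcal E'$ has degree $2$ and positive slopes. So it is either $\mathcal O(1/m)\oplus\mathcal O(1/(d-m))$ with $m<d/2$, or $\mathcal O(2/d)$, in which case we put $m=d/2$. In both cases its stratum in $\mathrm{Bun}_{GL_d}$ has codimension $\delta=d-2m$.

Let $\mathbb P\simeq\mathbb P^{d-1}$ be the space of subbundles $\mathcal E\subset\mathcal E'$ of colength one. Let $Z\subset\mathbb P$ be the closed locus where $\mathcal E$ is not semistable.

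**5.3.1. Lemma.** *We have $H^n(Z,k)=0$ for $n>d-1+\delta$.*

*Proof.* **A resolution.** Each $\mathcal E$ has non-negative slopes, so it is $\mathcal O(1/(d-e))\oplus\mathcal O^e$ for some $e\geq 0$. The locus $Z$ is given by $e\ge1$. For $u\geq1$, let $Y_u$ classify a point $\mathcal E$ of $\mathbb P$ together with a quotient $\mathcal T$ of $\mathcal E$ which is semistable of slope $0$ and rank $u$.

Dividing $\mathcal E'$ by the kernel of $\mathcal E\to\mathcal T$ gives $\mathcal O(1/u)$, because all quotient bundles of $\mathcal E'$ have positive degree. For the same reason, every non-zero map $\mathcal E'\to\mathcal O(1/u)$ is surjective. Also, every subbundle of colength one in $\mathcal O(1/u)$ is trivial. Let $S_u$ be the Banach–Colmez space $\mathrm{Hom}(\mathcal E',\mathcal O(1/u))$, and put $D_u=\mathrm{End}\,\mathcal O(1/u)$. Then
$$Y_u=\bigl((S_u\setminus0)\times\mathbb P^{u-1}\bigr)/D_u^\times .$$
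This space is proper [FS, §II.3], and it is empty unless $u\le d-m$.

The fibres of $f_u:Y_u\to\mathbb P$ are the profinite Grassmannians of $\mathrm{Hom}(\mathcal E,\mathcal O)$. The bundle $\mathcal T$ and the Steinberg representation of $GL_u(\mathbb Q_q)$ define a sheaf $\mathrm{St}_u$ on $Y_u$. Pulling back functions on flags gives a complex
$$0\to k_Z\to f_{1*}\mathrm{St}_1\to f_{2*}\mathrm{St}_2\to\cdots.$$
Its stalks are the standard exact complexes $0\to k\to\mathrm{Ind}_{1,e-1}\mathrm{St}_1\to\cdots\to\mathrm{St}_e\to0$. It therefore suffices to show that $H^n(Y_u,\mathrm{St}_u)=0$ for $n+u-1>2(d-m)-1$. We use the formula
$$R\Gamma(Y_u,\mathrm{St}_u)=\bigl(R\Gamma_c(S_u\setminus0,k)\otimes R\Gamma(\mathbb P^{u-1},\mathrm{St}_u)\bigr)\otimes^{\mathbb L}_{D_u^\times}k.$$

**The second factor.** The centre of $D_u^\times$ acts trivially on $R\Gamma(\mathbb P^{u-1},\mathrm{St}_u)$. We claim that this complex lies in degrees $\le u-1$. It is the derived tensor product of the Steinberg representation with the compactly supported cohomology of the Lubin–Tate tower.

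By 2.2.2 and duality, the unipotent part of that cohomology in degree $u-1+j$ is compactly induced from $GL_u^0$. The inducing representation is a generalized Steinberg representation $v_j$ attached to $j$ simple roots, with $v_0$ the Steinberg representation. Our assumption on the order of $q$ makes $k$ "bon and banal" in the sense of [O]. By [O, Theorem 1], $\mathrm{Ext}^n_{SL_u}(v_j,v_0)$ vanishes for $n\ne j$. This proves the claim.

**The first factor.** The complex $R\Gamma_c(S_u\setminus0)$ is an extension of $R\Gamma_c(S_u)$ by $k[-1]$. The term $k[-1]$ contributes only when $n+u-1\le2u-1$, and $2u-1\le2(d-m)-1$.

For $R\Gamma_c(S_u)$, write $S_u=S^0\times S^+$. Here $S^0$ is a $\mathbb Q_q$-vector space, and $S^+$ is the space of sections of a bundle with positive slopes, of rank $a\le d^2$ and degree $b$. The complex $R\Gamma_c(S^+)$ is a line in degree $2b$ [FS, §V.2]. The scalar $q$ acts on this line by $q^{\pm a}$. Indeed, $S^+$ is a $\mathbb Q_q^a$-torsor over an iterated extension of $b$ affine lines, and $q$ scales the Haar measure of $\mathbb Q_q^a$.

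If $S^0=0$ and $S^+\neq0$, then $q^a\ne1$ in $k$, so this term contributes nothing. If $S^0\ne0$, then $u\in\{m,d-m\}$ and $b=d-m-u$. The term then contributes only when
$$n+u-1\le2b+2(u-1)=2(d-m)-2.\qquad∎$$

**5.3.2. Proposition.** *There is a place $x\mid q$ of $E$ with the following property. Pass to the limit over the levels at $q$. Then, for each smooth character $\eta$ of $G(\mathbb Q_q)$, the Weil group $W_x$ acts by scalars on $\mathrm{Hom}_{G(\mathbb Q_q)}(\eta,H^4_{\mathcal B})$.*

*Proof.* We use [DHKZ, §8, especially Theorem 8.30], which applies to proper Shimura varieties of Hodge type. It provides a perverse sheaf $\mathcal G$ on the open substack $U\subset\mathrm{Bun}_G$ of modifications of type $\mu$ of the trivial bundle. This sheaf carries an action of the Hecke operators away from $q$. Up to a Tate twist, there is an isomorphism
$$R\Gamma(X_{I^q,\bar F},k)\simeq i_1^*T_\mu\mathcal G[-6],$$
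equivariant for these operators and for $G(\mathbb Q_q)\times W_x$. We replace $\mathcal G$ by its summand in $\mathcal B$.

Up to duality and the factor $\mathbb G_m$, we identify $\mathrm{Bun}_G$ with $\mathrm{Bun}_{GL_7}$, so that the trivial $G$-bundle becomes $\mathcal O(1/7)$. Exchanging the two places above $q$ inverts $\mu$, up to a central cocharacter. We choose $x$ so that, up to twisting by a line bundle, $U$ consists of the bundles $\mathcal E'$ above.

Let $j$ be the inclusion of the semistable point. Let $T$ be the unshifted Hecke operator, whose stalk at $\mathcal E'$ is cohomology over $\mathbb P$. Adjunction gives, up to twist,
$$R\mathrm{Hom}\bigl(\eta,R\Gamma(X_{I^q,\bar F},k)_{\mathcal B}\bigr)\simeq R\mathrm{Hom}_U(Tj_!\eta,\mathcal G)[-12].$$

The character $\eta$ factors through the abelianization. It therefore extends to a rank one local system $\tilde\eta$ on the connected component of the trivial bundle. The stalk at $\mathcal E'$ of the cone of $Tj_!\eta\to T\tilde\eta$ is $R\Gamma(Z,k)$. By 5.3.1, this cone lies in ${}^pD^{\le6}$. As $\mathcal G\in{}^pD^{\ge0}$, replacing $j_!\eta$ by $\tilde\eta$ does not change the cohomology of the right side in degrees $\le4$.

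Now $T$ is given by a projective bundle, and $\tilde\eta$ is pulled back by the determinant. So the cohomology sheaves of $T\tilde\eta$ are $\tilde\eta'\otimes\chi_j$ in degree $2j$, for $0\le j\le6$. Here $\tilde\eta'$ is a single rank one local system and the $\chi_j$ are characters of $W_x$. Hence $W_x$ acts by $\chi_6^{-1}$ on the lowest non-zero cohomology group of $R\mathrm{Hom}_U(T\tilde\eta,\mathcal G)$.

By 5.2.1, the left side vanishes in degrees $<4$, and in degree $4$ it is $\mathrm{Hom}(\eta,H^4_{\mathcal B})$. If this space is non-zero, it is that lowest group. ∎

### 5.4. Lifting to characteristic zero

**5.4.1. Lemma.** *Let $A=k[z_1,\dots,z_N]/(z_1^M,\dots,z_N^M)$ and $0<c<M$. Let $C$ be a complex of finite free $A$-modules in degrees $[0,N-1]$. If every $z_a^c$ is homotopic to zero on $C$, then $C$ is acyclic.*

*Proof.* Suppose not, and let $n$ be the largest degree with $H^n(C)\ne0$. Choose $u_0\in H^n(C)$ with non-zero image in $H^n(C\otimes_Ak)$. Put $C_a=C/(z_1^c,\dots,z_a^c)$, and let $\partial_a$ be the connecting map of
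$$0\to C_{a-1}/z_a^{M-c}\xrightarrow{\ z_a^c\ }C_{a-1}\to C_a\to0.$$
Since $z_a^c$ kills $H^*(C_{a-1})$, we find inductively classes $u_a\in H^{n-a}(C_a)$ such that $\partial_au_a$ is the image of $u_{a-1}$.

By naturality, the iterated connecting map sends $u_N$ to the image of $u_0$ in $H^n(C/(z_1^{M-c},\dots,z_N^{M-c}))$. This image is non-zero. But $n-N<0$, so $u_N=0$, a contradiction. ∎

**5.4.2. Proposition.** *Suppose that $I_q$ is normal in $G(\mathbb Q_q)$. Let $S$ be an irreducible subrepresentation of $H^4_{\mathcal B}$ for $\mathrm{Gal}(\bar F/F)\times G(\mathbb Q_q)$. Then $S$ occurs in the reduction of $H^*(X_{I',\bar F},\overline{\mathbb Q}_l)$ for some level $I'$.*

*Proof.* Choose thirteen primes $y\equiv1\bmod l^n$ which split in $E$ and do not divide $pq$ or the level. The integer $n$ is fixed below. Let $I'\subset I$ be obtained by imposing pro-$y$ Iwahori level at each of them. By 5.2.1 and the Hochschild–Serre spectral sequence, $S$ still occurs at level $I'$.

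Let $\Theta$ be the product of the $l$-parts of the diagonal tori of the groups $GL_7(\mathbb F_y)$. Write $t_{y,1},\dots,t_{y,7}$ for its coordinate generators at $y$. The complex $C=R\Gamma(X_{I',\bar F},\mathbb O)$ is perfect over $\mathbb O[\Theta]$, with amplitude in $[0,12]$. Put $D_y=\prod_{i<j}(t_{y,i}-t_{y,j})$.

*A power of $D_y$, with exponent independent of $y$ and $n$, kills the torsion of $H^*(C)$.* To see this, use the spectral sequence of 5.2.1 at a place above $y$, with coefficients $\mathbb O[1/l]/\mathbb O$. Take invariants under the pro-$y$ Iwahori subgroup. Below degree $6$, only the sheaves $\Psi_h^j$ with $j<0$ contribute, and these have $h\ge2$. Each induced term splits into summands indexed by the subsets $J\subset\{1,\dots,7\}$ of size $h$.

By 2.2.2, the invariant stalks are torsion-free. Rationally, they come from representations whose cuspidal support consists of unramified twists of a single tame character. So the torus of $GL_h(\mathbb F_y)$ acts on them through the determinant. It acts trivially on the pure stratum. Hence $t_{y,i}-t_{y,i'}$ kills the summand indexed by $J$ whenever $i,i'\in J$.

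It follows that a bounded power of $D_y$ kills $H^j(X_{I',\bar F},\mathbb O[1/l]/\mathbb O)$ for $j<6$. This covers the torsion of $H^j(C)$ for $j\le6$. Poincaré duality covers $j>6$, and the claim is proved.

The image of $\mathbb O[\mathrm{Gal}(\bar F/F)\times G(\mathbb Q_q)]$ in the endomorphism ring of $C$ in $D(\mathbb O[\Theta])$ is a finite $\mathbb O$-algebra. It contains an idempotent $e$ which is the identity on $S$ and kills the other simple modules. We have $eC\ne0$, and we must show that $eC[1/l]\ne0$.

Suppose that $eC[1/l]=0$. Then a bounded power of $D_y$ kills $H^*(eC)$. The thirteenth power of that element is zero on $eC$ in the derived category, since $eC$ has amplitude $[0,12]$.

Extend scalars to $A=k[z_y]_y/(z_y^{l^n})_y$ by $t_{y,i}\mapsto(1+z_y)^i$. As $l>7$, the element $D_y$ becomes a unit times $z_y^{21}$. So $z_y^c$ is homotopic to zero on $eC\otimes A$, for some $c$ independent of $n$. Choose $n$ with $l^n>c$. By 5.4.1 with $N=13$, the complex $eC\otimes A$ is acyclic. Nakayama's lemma then gives $eC=0$, a contradiction. ∎

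### 5.5. Proof of Theorem 5.1.1

We first show that $H^4_{\mathcal B}=0$ at every level. Otherwise, after shrinking $I_q$ to a normal subgroup, it has an irreducible subrepresentation $\sigma\otimes\eta$ for $\mathrm{Gal}(\bar F/F)\times G(\mathbb Q_q)$. By 5.2.1, $\dim\sigma$ is even. By 5.4.2, $\sigma\otimes\eta$ occurs in the reduction of the contribution of an automorphic representation $\Pi$. Its depth is $7$ or $1$.

If the depth is $7$, then $\Pi$ is a character. Its contribution is generated by classes in $H^0$ under the Lefschetz operator, so $\dim\sigma=1$.

If the depth is $1$, let $\mu$ be the cuspidal representation of $GL_7(\mathbb A_F)$ attached to $\Pi$. By [HT, §VII.1], the semisimplified Galois contribution of $\Pi$ is a multiple of a $7$-dimensional representation. Its restriction to $W_x$ corresponds to $\mu_x$, up to semisimplification, twist and duality. Since $7$ is prime, there are two cases.

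- *$\Pi_q$ is a character.* Then $\mu_x$ is a twist of the Steinberg representation, so the seven eigenvalues of Frobenius at $x$ are distinct modulo $l$. Also $\eta$ is a character, so $W_x$ acts on $\sigma$ by scalars, by 5.3.2. Hence $\dim\sigma=1$.
- *$\mu_x$ is cuspidal.* The order of $q$ modulo $l$ exceeds $7$, so the parameter of $\mu_x$ has irreducible reduction. Hence $\dim\sigma=7$.

In every case $\dim\sigma$ is odd, a contradiction. Thus $H^4_{\mathcal B}=0$.

By 5.2.2 we get $H^{-1}(\bar P_2)=0$ at all small levels. The same argument applies to $\varrho^\vee$, so duality gives $H^1(\bar P_2)=0$. Here $s_0=3$, and (3.2.2) shows that $j_!\bar{\mathcal F}_2$ has no cohomology in positive degrees.

By §1.1, (2.1.1) and Nakayama's lemma, $H^i_I(L,M)=0$ for $i>0$, for all $I$, $L$ and $M$. The remaining assertions follow from 3.2.1. ∎
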